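\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}

\title{A direct proof of a theorem on weak$^*$-extensible subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 46B20, 46B50}

\keywords{$w^*$-extensible subspace; cluster point; $G_\delta$-point; splitting number; Grothendieck space}

\begin{document}

\begin{abstract}
Let $Y$ be a closed subspace of a Banach space~$X$. Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez proved that $Y$ is
$w^*$-extensible in~$X$ if all non-empty $w^*$-closed subsets of the dual ball of~$X/Y$ have $G_\delta$-points, or if the density
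character of~$X/Y$ is below the splitting number. We give a direct proof, in which each case is settled by choosing one subsequence.
It needs no auxiliary lemma, no countable discrete extensions and no spaces of continuous functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex Banach space. We write $B_{X^*}$ for the closed unit ball of its dual and $w^*$ for the weak$^*$ topology.
All subspaces are linear and closed. One calls $X$ a {\em Grothendieck} space when weak and weak$^*$ convergence of sequences agree in~$X^*$;
see the survey~\cite{GK21}. The inclusion $c_0\subseteq\ell_\infty$ shows that a subspace can lose this property. The loss does not occur for the
following kind of subspace, studied for instance in~\cite{CGP}.

\begin{defi}\label{defi:extensible}
We call a subspace $Y$ of~$X$ {\em $w^*$-extensible} in~$X$ when each $w^*$-convergent sequence in~$Y^*$ has a subsequence whose terms
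can be extended to~$X$ so as to form a $w^*$-convergent sequence in~$X^*$.
\end{defi}

Gonz\'{a}lez and Kania asked whether the Grothendieck property passes from~$X$ to~$Y$ when $X/Y$ is reflexive
(Problem~23 in the arXiv version of~\cite{GK21}). Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez answered this by means of the next theorem.
The purpose of this note is to simplify its proof.

\begin{theo}[{\cite[Theorem~1.2]{MR}}]\label{theo:Main}
A subspace $Y$ of~$X$ is $w^*$-extensible in~$X$ under either of these hypotheses:
\begin{enumerate}
	\item[(i)] each non-empty $w^*$-closed set $M\subseteq B_{(X/Y)^*}$ contains a $G_\delta$-point of~$(M,w^*)$;
	\item[(ii)] ${\rm dens}(X/Y)<\mathfrak{s}$.
\end{enumerate}
\end{theo}

Here a {\em $G_\delta$-point} is a point $t$ for which $\{t\}$ is a countable intersection of open sets. Hypothesis~(i) holds if $X/Y$ is
weakly Lindel\"{o}f determined (see \cite[Theorem~14.41]{FHHMZ}) or weak Asplund (see the proof of \cite[Theorem~2.1.2]{Fabian}), and so
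in particular if $X/Y$ is reflexive. This is how the two main consequences are obtained in~\cite{MR}.

\begin{cor}[{\cite[Corollary~1.3]{MR}}]\label{cor:classes}
Subspaces with a weakly Lindel\"{o}f determined or weak Asplund quotient are $w^*$-extensible.
\end{cor}

\begin{cor}[{\cite[Corollary~1.4]{MR}}]\label{cor:Grothendieck}
In a Grothendieck space, each subspace with reflexive quotient is again Grothendieck.
\end{cor}

The latter was recently used in~\cite{GK26} to count the Grothendieck subspaces of~$\ell_\infty$.

In hypothesis~(ii), ${\rm dens}(X/Y)$ is the least size of a norm dense subset of~$X/Y$. As in~\cite{MR}, we define the
{\em splitting number}~$\mathfrak{s}$ as the least weight of a compact Hausdorff space which fails to be sequentially compact; it is an uncountable
cardinal. The argument works equally well from the combinatorial definition of~$\mathfrak{s}$ (Remark~\ref{rem:splitting}).

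The only earlier proof of Theorem~\ref{theo:Main} that we know is the one in~\cite{MR}. It takes Hahn--Banach extensions of the given functionals and adjoins them to
$K=B_{X^*}\cap Y^\perp$, obtaining a compact space~$L$ which is shown to be a countable discrete extension of~$K$. A lemma then
transfers each hypothesis from~$K$ to~$L$. For~(ii) this goes through the restriction operator $C(L)\to C(K)$ and the identities
${\rm dens}(C(S))={\rm weight}(S)$ and ${\rm dens}(Z)={\rm weight}(B_{Z^*},w^*)$. Finally, two criteria for sequential compactness are quoted and applied to~$L$.

Our point is that neither $L$ nor any transfer is needed. Hypothesis~(i) can be applied as it stands to a single set, namely the set of cluster points of the extensions.
Hypothesis~(ii) is better used in~$X$ than in~$X^*$: convergence on~$Y$ is given, so only fewer than~$\mathfrak{s}$ further vectors have to be dealt with.

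The ingredients are classical. We keep from~\cite{MR} the use of Hahn--Banach extensions and the observation that they can cluster only
in a translate of~$Y^\perp$; ideas of this kind go back to Hagler and Sullivan~\cite{HS}. Our choice of a subsequence in case~(i) is the usual one for
deriving sequential compactness from $G_\delta$-points (cf.\ \cite[Lemma~2.1.1]{Fabian}), and we carry it out in full.
The link between $\mathfrak{s}$ and sequential compactness of cubes is due to Booth~\cite{Booth}; see also~\cite{vD}.

Section~\ref{section:proofs} contains the proof, followed by some comments on it. Apart from elementary facts, the proof uses only the
uniform boundedness principle and the theorems of Hahn--Banach, Banach--Alaoglu and Tychonoff.

\section{Proof of Theorem~\ref{theo:Main} and further remarks}\label{section:proofs}

A {\em cluster point} of a sequence is a point each of whose neighbourhoods contains the $n$-th term for infinitely many~$n$.
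As usual, the adjoint of the quotient map identifies $(X/Y)^*$ with $Y^\perp=\{x^*\in X^*: x^*|_Y=0\}$, preserving the norm and the $w^*$-topology.

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
A $w^*$-convergent sequence $(y_n^*)$ in~$Y^*$ is bounded, so the Hahn--Banach theorem gives a bounded sequence $(x_n^*)$ in~$X^*$
with $x_n^*|_Y=y_n^*$. We find a $w^*$-convergent subsequence of~$(x_n^*)$.

\smallskip
{\em Case} (i). The set $C$ of $w^*$-cluster points of~$(x_n^*)$ is non-empty and $w^*$-compact, and all its elements agree on~$Y$ with
$\lim_n y_n^*$. A translation and a dilation therefore carry $C$ onto a $w^*$-closed subset of $B_{X^*}\cap Y^\perp=B_{(X/Y)^*}$,
so $C$ has a $G_\delta$-point~$x^*$. Since the $w^*$-topology is regular, $x^*$ has $w^*$-closed neighbourhoods
$V_1\supseteq V_2\supseteq\cdots$ in~$(X^*,w^*)$ with
\[
	C\cap\bigcap_{k\in\N}V_k=\{x^*\}.
\]
As $x^*\in C$, we can pick $n_1<n_2<\cdots$ with $x_{n_k}^*\in V_k$. Any $w^*$-cluster point of~$(x_{n_k}^*)$ lies in~$C$ and in every~$V_k$,
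and so equals~$x^*$. Thus $(x_{n_k}^*)$ is a sequence in a $w^*$-compact ball with only one cluster point, and hence it $w^*$-converges.

\smallskip
{\em Case} (ii). Lifting a dense subset of~$X/Y$, we get a set $D\subseteq X$ with $|D|<\mathfrak{s}$ and $D+Y$ dense in~$X$.
The points $(x_n^*(x))_{x\in D}$, $n\in\N$, lie in a product of $|D|$ compact sets of scalars. This product is compact and has weight at most
$\max\{|D|,\aleph_0\}<\mathfrak{s}$, so some subsequence $(x_{n_k}^*)$ converges pointwise on~$D$. It also converges pointwise on~$Y$, hence on the dense set $D+Y$.
Being bounded, it is $w^*$-convergent.
\end{proof}

The proof accepts any bounded sequence in~$X^*$ that converges pointwise on~$Y$. If $B_{Y^*}$ is $w^*$-sequentially compact, then each sequence in~$B_{X^*}$
has a subsequence of this kind. So we also recover at once the extension of \cite[Theorem~1]{HS} given in~\cite{MR}.

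\begin{cor}[{\cite[Corollary~2.6]{MR}}]\label{cor:seqcompactness}
Under either hypothesis of Theorem~\ref{theo:Main}, $w^*$-sequential compactness passes from $B_{Y^*}$ to~$B_{X^*}$.
\end{cor}

For ease of notation, the scalars are real in the two remarks below.

\begin{rem}\label{rem:splitting}
The cardinal $\mathfrak{s}$ is often defined as the least size of a family $\mathcal{S}$ of subsets of~$\N$ which {\em splits} every infinite
$A\subseteq\N$, meaning that $A\cap S$ and $A\setminus S$ are both infinite for some $S\in\mathcal{S}$.
Case~(ii) does not rely on the equivalence of the two definitions. Indeed, there are fewer than~$\mathfrak{s}$ sets
\[
	\{n\in\N: x_n^*(x)>r\}\qquad (x\in D,\ r\in\mathbb{Q}),
\]
so some infinite $A\subseteq\N$ is split by none of them. For $x\in D$, no rational lies strictly between the lower and upper limits of the bounded sequence
$(x_n^*(x))_{n\in A}$. Hence $(x_n^*)_{n\in A}$ converges pointwise on~$D$, as required.
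\end{rem}

\begin{rem}\label{rem:Asplund}
When $X/Y$ is weak Asplund, which is the case needed for Corollary~\ref{cor:Grothendieck}, there is no need to verify~(i). One can instead
adapt the familiar differentiability argument for $w^*$-sequential compactness of dual balls (cf.\ \cite{HS,LP,Stegall}).
Let $(x_n^*)$ be as in the proof above. After subtracting an extension of $\lim_n y_n^*$, we may assume that it tends to~$0$ pointwise on~$Y$. Then
\[
	p(x+Y)=\limsup_{n} x_n^*(x)
\]
defines a continuous sublinear function on~$X/Y$. By the weak Asplund property, $p$ has a G\^{a}teaux derivative~$\varphi$ at some point $x_0+Y$.
Choose a subsequence with $x_{n_k}^*(x_0)\to p(x_0+Y)$. For $x\in X$ and $t>0$ we have
\[
	\limsup_k x_{n_k}^*(x)\leq\frac{p(x_0+tx+Y)-p(x_0+Y)}{t}.
\]
Letting $t\to0$, and doing the same for~$-x$, we obtain $x_{n_k}^*(x)\to\varphi(x+Y)$ for every $x\in X$.
\end{rem}

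\end{document}
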